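\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\RU}{\textsc{RU}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tp}{\operatorname{top}}

\title{A $(4-2\sqrt2)$-competitive randomized algorithm\\
for online scheduling of 2-uniform packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chin et al.~\cite{CCFJST} proved that no randomized algorithm for scheduling
2-uniform packets has competitive ratio below $4-2\sqrt2\approx1.172$ against an
oblivious adversary, and they gave a $\frac54$-competitive one. We close this gap
with a $(4-2\sqrt2)$-competitive algorithm. We also close the gap for the
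adaptive-online adversary, raising the lower bound of Bienkowski et
al.~\cite{BCJ} from $\frac65$ to the optimal $\frac43$. The oblivious ratio stays
the same when $m$ packets can be sent per step, and deterministic algorithms then
come within a factor $1+\frac1m$ of it.
\end{abstract}

\section{Introduction}

In \emph{buffer management with bounded delay}, or \emph{packet scheduling},
weighted packets arrive at a network switch in steps $0,1,2,\dots$. Each step
begins with the release of finitely many packets. The switch then transmits at
most $m$ of the packets it holds, where the \emph{bandwidth} $m$ is $1$ unless we
say otherwise. A packet that is not transmitted by its deadline is lost. The
\emph{gain} of a schedule is the total weight that it transmits, and an online
algorithm has to maximize it without knowing future releases. The model is due to
Kesselman et al.~\cite{KLMPSS}.

A switch that promises the same delay to all its traffic gives rise to
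\emph{$s$-uniform} sequences, in which a packet released in step $t$ may be sent in
steps $t,\dots,t+s-1$. We study $s=2$, the first case in which the algorithm faces
a real choice. It may send an old packet that is about to expire, or it may send a
heavier new one and so make room for later arrivals.

\subsection{Competitive analysis}

Write $\G_{\mathrm{ALG}}$ for the gain of an algorithm $\ALG$ and
$\G_{\mathrm{OPT}}$ for the largest gain of any schedule on the same input. We use
the two standard adversaries~\cite{BBKTW}.

An \emph{oblivious} adversary fixes a finite input before $\ALG$ makes any random
choice. We call $\ALG$ \emph{$R$-competitive} against it if there is a constant
$\alpha$ such that $R\cdot\E[\G_{\mathrm{ALG}}]+\alpha\ge\G_{\mathrm{OPT}}$ on
every input. For deterministic algorithms this is the usual definition.

An \emph{adaptive-online} adversary (adaptive, for short) chooses the releases of
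each step after seeing the earlier transmissions of $\ALG$. It must also build its
own schedule online, and the expected gain $\E[\G_{\mathrm{ADV}}]$ of that schedule
replaces $\G_{\mathrm{OPT}}$ in the definition.

Our algorithms have $\alpha=0$, and our lower bounds hold for every $\alpha$.

\subsection{Previous work}

For arbitrary deadlines the optimal deterministic ratio is the golden
ratio~\cite{Hajek,VCJS}. The problem is also well understood on \emph{2-bounded}
sequences, in which every packet may wait for at most one step, and some may not
wait at all. There the optimal randomized ratio is $\frac54$ against the oblivious
adversary~\cite{CF,CCFJST} and $\frac43$ against the adaptive one~\cite{BCJ}. See
the surveys~\cite{Goldwasser,Vesely} for other variants.

The lower bounds for 2-bounded sequences use packets that cannot wait, so they do
not apply to 2-uniform sequences. The deterministic 2-uniform case was studied
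in~\cite{KLMPSS,AMZ} and settled by Chrobak et al.~\cite{CJST}, who showed that the
optimal ratio is about $1.377$.

For randomized algorithms on 2-uniform sequences, the only upper bounds we know of
are those for the 2-bounded case. Chin et al.~\cite{CCFJST} proved the lower bound
$4-2\sqrt2$ for the oblivious adversary. Bienkowski et al.~\cite{BCJ} proved the
lower bound $\frac65$ for the adaptive adversary, and $\frac43$ for the restricted
class of memoryless scale-invariant algorithms. To our knowledge, neither of the
gaps $[4-2\sqrt2,\frac54]$ and $[\frac65,\frac43]$ has been narrowed since.

\subsection{Our contribution}

We determine both randomized ratios for 2-uniform sequences.

\begin{center}
\begin{tabular}{lccc}
\hline
adversary & earlier lower bound & earlier upper bound & optimal ratio\\
\hline
oblivious & $4-2\sqrt2$ & $5/4$ & $4-2\sqrt2$ (Theorem~\ref{thm:main})\\
adaptive & $6/5$ & $4/3$ & $4/3$ (Theorem~\ref{thm:adaptive})\\
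\hline
\end{tabular}
\end{center}

Our algorithm $\RU$ draws a single random number and stores a single packet.
Like the algorithm of~\cite{CCFJST} for 2-bounded sequences, it randomizes between
an expiring packet and the heaviest new one. The new ingredient is a reserve. To
make the stored packet useless, the adversary has to release two packets, and the
algorithm profits from one of them. We choose the probabilities so that this
profit is kept until it is needed.

We then extend $\RU$ to every bandwidth $m$ with the same ratio, and round it to a
deterministic $(1+\frac1m)(4-2\sqrt2)$-competitive algorithm
(Theorem~\ref{thm:bandwidth}). The lower bound of Chin et al.\ carries over to
every bandwidth (Theorem~\ref{thm:oblivious}). So the first of these two algorithms
is optimal, and the second is optimal in the limit.

\section{Preliminaries}

From now on all sequences are 2-uniform. We write $x^+=\max(x,0)$ and put
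\[
  \rho=4-2\sqrt2,\qquad \beta=\rho-1=3-2\sqrt2,\qquad \theta=\frac1{\sqrt2}.
\]
The analysis uses the identities
\begin{equation}\label{eq:const}
  \rho(1-\theta)=2\beta \qquad\text{and}\qquad \frac1\beta=3+2\sqrt2 .
\end{equation}

We add dummy packets of weight $0$ so that at least $2m$ packets are released in
every step. Transmitting a dummy means leaving a slot empty. Let $N_t$ be the
multiset of the $2m$ largest weights released in step $t$. For a multiset $X$, let
$\tp_k(X)$ be the sum of its $k$ largest elements.

We compare our algorithms with a quantity that can be computed online. It is the
gain of a greedy switch that can store $m$ packets and ignores deadlines.

\begin{definition}\label{def:bench}
Let $V_{-1}=0$, and let $Q_{-1}$ consist of $m$ zeros. For $t\ge0$, sort the $3m$
numbers of $Q_{t-1}\cup N_t$ and cut them into a \emph{top}, a \emph{middle} and a
\emph{bottom} group of $m$ numbers each. Then $V_t$ is $V_{t-1}$ plus the sum of
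the top group, and $Q_t$ is the middle group. We call $V_t$ the \emph{benchmark}.
\end{definition}

\begin{fact}\label{fact:bench}
Every schedule gains at most $V_t$ in steps $0,\dots,t$.
\end{fact}

\begin{proof}
Fix a schedule. We prove a stronger claim by induction on $t$. For
$0\le k\le m$, the gain in steps up to $t$, plus the weight of any $k$ packets
released but not transmitted in step $t$, is at most $V_t+\tp_k(Q_t)$. This is
trivial for $t=-1$.

Suppose that in step $t$ the schedule transmits $j$ packets released in step $t-1$.
By induction, these packets and the gain before step $t$ add up to at most
$V_{t-1}+\tp_j(Q_{t-1})$. The rest of the sum comes from at most $m-j+k\le2m$
packets released in step $t$. So the whole sum is at most
\[
  V_{t-1}+\tp_j(Q_{t-1})+\tp_{m-j+k}(N_t)
  \le V_{t-1}+\tp_{m+k}(Q_{t-1}\cup N_t)=V_t+\tp_k(Q_t). \qedhere
\]
\end{proof}

For $m=1$ we write $N_t=\{b_t,c_t\}$ with $b_t\ge c_t$, and $Q_t=\{g_t\}$. Then
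$g_t$ is the median of $g_{t-1},b_t,c_t$. Since the two largest of these three
numbers add up to $b_t+\max(g_{t-1},c_t)$, we have
\begin{equation}\label{eq:bench}
  c_t\le g_t\le b_t,\qquad
  V_t=V_{t-1}+\max(g_{t-1},b_t),\qquad
  V_t+g_t=V_{t-1}+b_t+\max(g_{t-1},c_t).
\end{equation}

\section{The algorithm and its analysis}

\subsection{The algorithm}

Let $m=1$. We identify packets with their weights. Initially $\RU$ draws $U$
uniformly from $[0,1)$ and stores a dummy packet. In step $t$ it computes a number
$p_t\in[0,1]$ that depends on the input but not on $U$. It then makes one of two
moves.
\begin{itemize}
\item If $U<p_t$, it \emph{lags}: it transmits the stored packet and stores $b_t$.
\item If $U\ge p_t$, it \emph{leads}: it transmits $b_t$ and stores $c_t$.
\end{itemize}
A stored packet is always one released in the latest step, so the schedule is
feasible. After step $t$ the stored weight is $a_t(U)$, where
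\[
  a_t(\xi)=\begin{cases}b_t&\text{if }\xi<p_t,\\ c_t&\text{if }\xi\ge p_t.\end{cases}
  \qquad\text{We also put}\qquad
  d_t=a_t(\theta)=\begin{cases}b_t&\text{if }p_t>\theta,\\ c_t&\text{if }p_t\le\theta.\end{cases}
\]
The function $a_t$ is nonincreasing. We start with $b_{-1}=c_{-1}=p_{-1}=0$.

It remains to define $p_t$. When we discuss a fixed step $t$, we abbreviate the old
state by
\[
  a=a_{t-1},\quad d=d_{t-1},\quad C=c_{t-1},
\]
and the new data by $b=b_t$, $c=c_t$, $q=p_t$. Let $r$ be the probability that
$a(U)\ge b$. Thus $a(\xi)\ge b$ exactly when $\xi<r$. For $x\in[0,1]$ define
\[
  L(x)=\rho\int_x^1\bigl(a(\xi)-c\bigr)^+\,d\xi,\qquad
  M(x)=\rho\int_0^x\bigl(b-a(\xi)\bigr)^+\,d\xi .
\]
These measure the two risks of choosing $q=x$. By leading, the algorithm gives up
$a(U)$ in favor of $c$. By lagging, it transmits $a(U)$ where it could have
transmitted $b$. The function $L$ is continuous and nonincreasing, and $L(1)=0$.
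The rule for $q$ is given in Figure~\ref{fig:code}.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.8\textwidth}
\begin{tabbing}
\quad\=\qquad\=\kill
$\RU$ (step $t$)\\
\> $b,c\gets$ the two heaviest new packets, $b\ge c$\\
\> $r\gets$ the probability that $a(U)\ge b$\\
\> \textbf{if} $r>\theta$\\
\>\> $q\gets r$ if $2C\le b+c$, and $q\gets1$ otherwise\\
\> \textbf{else}\\
\>\> $q\gets$ the least $x\in[r,1]$ with $L(x)\le\beta(b-c+d)$\\
\> \textbf{if} $U<q$, transmit the stored packet and store $b$\\
\> \textbf{else} transmit $b$ and store $c$
\end{tabbing}
\end{minipage}}
\caption{The algorithm $\RU$.}\label{fig:code}
\end{figure}

\begin{fact}\label{fact:rule}
In every step the following hold.
\begin{enumerate}
\item[(i)] $a(\xi)<b$ for $\xi\ge q$, and $a(\xi)\ge c$ for $\xi<q$.
\item[(ii)] If $r\le\theta$, then $q\le\theta$.
\item[(iii)] If $r\le\theta$ and $q>r$, then $L(q)=\beta(b-c+d)$, and
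$a(\xi)>c$ for $\xi<q$.
\end{enumerate}
\end{fact}

\begin{proof}
We start with (iii). The equality follows from the minimality of $q$ and the
continuity of $L$. If $a(\xi)\le c$ for some $\xi<q$, then $L$ vanishes at
$\max(r,\xi)<q$, which contradicts minimality.

The first part of (i) holds because $q\ge r$. For $\xi<r$ we have
$a(\xi)\ge b\ge c$. This leaves $r\le\xi<q$. If $r\le\theta$, use (iii). If
$r>\theta$, then $q>r$ means that $2C>b+c$, so $a(\xi)\ge C>c$.

For (ii), let $\xi\ge\theta\ge r$. Then $a(\xi)<b$ and $a(\xi)\le d$, so
\[
  (a(\xi)-c)^+\le\min(b-c,d)\le\tfrac12(b-c+d).
\]
By~\eqref{eq:const}, $L(\theta)\le\beta(b-c+d)$, and therefore $q\le\theta$.
\end{proof}

\subsection{Analysis idea}

Let $A_t$ be the gain of $\RU$ in steps $0,\dots,t$. For $x\ge0$ we define the
\emph{surplus at level $x$} by
\[
  S_t(x)=\rho\,\E\bigl[A_t+\max(a_t(U),x)\bigr]-V_t-\max(g_t,x).
\]
This is the margin by which $\RU$ would be $\rho$-competitive if the input ended
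with one more packet, of weight $x$, that had to be sent at once. The level $x=0$
describes an input that simply stops, which punishes leading. A high level
describes an input that makes the stored packet useless, which punishes lagging.
Keeping track of the offline optimum to prepare for such endings is also the basis
of the deterministic algorithm of Chrobak et al.~\cite{CJST}.

The inequality $S_t(x)\ge0$ is too weak to be preserved. However, a 2-uniform
adversary can create level $x$ only by releasing two packets of that weight, and
this adds $\beta x$ to the surplus. So we can maintain the stronger inequality
$S_t(x)\ge\beta d_t$. The rule of $\RU$ lags just often enough to restore it at the
new low level $c_t$. The work lies in showing that it then also holds at the new
high level $b_t$.

\subsection{Analysis for bandwidth one}

We first show that the two levels $c_t$ and $b_t$ are the only ones that matter,
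and we compute the surplus there.

\begin{lemma}\label{lem:surplus}
Fix a step $t$, and write $S=S_{t-1}$ and $S'=S_t$. Then
$S'(x)\ge\min\bigl(S'(c),S'(b)\bigr)$ for all $x\ge0$, and
\begin{align}
  S'(c)&=S(c)+\beta b-L(q),\label{eq:low}\\
  S'(b)&=S(b)+\beta b-M(q).\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
Recall that $a_t(U)\in\{b,c\}$ and $c\le g_t\le b$. Hence $S'$ is constant on
$[0,c]$, and it increases with slope $\beta$ on $[b,\infty)$. On $[c,b]$ it is a
linear function minus the convex function $\max(g_t,x)$, so it is concave. This
proves the first claim.

Next, $S'(c)=\rho\,\E[A_t+a_t(U)]-V_t-g_t$. The transmitted packet and the newly
stored one together weigh $b+a(U)$ if $\RU$ lags, and $b+c$ if it leads. By
Fact~\ref{fact:rule}(i), this total equals $b+\max(a(U),c)$ in the first case and
$b+\max(a(U),c)-(a(U)-c)^+$ in the second. Using~\eqref{eq:bench}, we get
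\[
  S'(c)=\rho\,\E\bigl[A_{t-1}+\max(a(U),c)\bigr]+\rho b-L(q)
        -V_{t-1}-b-\max(g_{t-1},c),
\]
which is~\eqref{eq:low}.

Finally, $S'(b)=\rho\,\E[A_t]-V_t+\beta b$. If $\RU$ lags, it transmits
$a(U)=\max(a(U),b)-(b-a(U))^+$. If it leads, it transmits $b$, which equals
$\max(a(U),b)$ by Fact~\ref{fact:rule}(i). Using~\eqref{eq:bench} again, we get
\[
  S'(b)=\rho\,\E\bigl[A_{t-1}+\max(a(U),b)\bigr]-M(q)
        -V_{t-1}-\max(g_{t-1},b)+\beta b,
\]
which is~\eqref{eq:high}.
\end{proof}

\begin{lemma}\label{lem:invariant}
For all $t\ge-1$ and $x\ge0$ we have $S_t(x)\ge\beta d_t$.
\end{lemma}

\begin{proof}
We use induction on $t$. Initially $S_{-1}(x)=\beta x$ and $d_{-1}=0$. Now fix a
step $t$, and assume that $S(x)\ge\beta d$ for all $x\ge0$. By
Lemma~\ref{lem:surplus}, it is enough to show that $S'(c)$ and $S'(b)$ are at least
$\beta d_t$. There are three cases.

\paragraph{Case 1: $r>\theta$.}
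Here $d=a(\theta)\ge b$. Also $q\ge r>\theta$, so $d_t=b$. We claim that both
$L(q)$ and $M(q)$ are at most $\beta b$.

If $r=1$, then $q=1$ and both are zero. Otherwise $a(\xi)=C<b$ for all $\xi\ge r$,
and $\rho(1-r)\le2\beta$ by~\eqref{eq:const}. If $2C\le b+c$, then $q=r$, so
$M(q)=0$ and
\[
  L(q)=\rho(1-r)(C-c)^+\le\beta(b-c).
\]
If $2C>b+c$, then $q=1$, so $L(q)=0$ and
\[
  M(q)=\rho(1-r)(b-C)\le\beta(b-c).
\]
This proves the claim. By~\eqref{eq:low} and~\eqref{eq:high}, both $S'(c)$ and
$S'(b)$ are at least $\beta d\ge\beta b=\beta d_t$.

\medskip
In the other two cases $r\le\theta$. Then $q\le\theta$ by
Fact~\ref{fact:rule}(ii), so $d_t=c$. The choice of $q$ and~\eqref{eq:low} give
\[
  S'(c)\ge\beta d+\beta b-\beta(b-c+d)=\beta c .
\]
It remains to prove that $S'(b)\ge\beta c$.

\paragraph{Case 2: $r\le\theta$ and $q=r$.}
Then $M(q)=0$, and~\eqref{eq:high} gives $S'(b)\ge\beta b\ge\beta c$.

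\paragraph{Case 3: $r\le\theta$ and $q>r$.}
Let $y$ be the least value of $a$ on $[0,q)$. Thus $a(\xi)\ge y$ for $\xi<q$, and
$a(\xi)\le y$ for $\xi\ge q$. We have $y<b$ because $q>r$, and $y>c$ by
Fact~\ref{fact:rule}(iii). Put
\[
  \lambda=y-c>0,\qquad \mu=b-y>0,\qquad \delta=\min(\lambda,d).
\]

First we compare the old surplus at levels $b$ and $y$. The difference
$\max(a(\xi),b)-\max(a(\xi),y)$ equals $(b-a(\xi))^+$ for $\xi<q$, and it equals
$\mu$ for $\xi\ge q$. Also $\max(g_{t-1},b)-\max(g_{t-1},y)\le\mu$. Therefore
\[
  S(b)-S(y)\ge M(q)+\rho(1-q)\mu-\mu .
\]
We combine this with~\eqref{eq:high}, with $S(y)\ge\beta d\ge\beta\delta$, and with
$b-c=\lambda+\mu$. The result is
\begin{equation}\label{eq:remain}
  S'(b)-\beta c\ \ge\ \beta(\delta+\lambda+\mu)+\rho(1-q)\mu-\mu .
\end{equation}

Next we bound $1-q$ from below. The function $(a(\xi)-c)^+$ is at most $\lambda$ on
$[q,1)$. On $[\theta,1)$ it is also at most $d$, and hence at most $\delta$. By
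Fact~\ref{fact:rule}(iii) and~\eqref{eq:const},
\[
  \beta(\lambda+\mu+\delta)\le\beta(b-c+d)=L(q)
  \le\rho(\theta-q)\lambda+2\beta\delta .
\]
Write $z=\mu/\lambda>0$ and $\varepsilon=\delta/\lambda\in[0,1]$. The last display
says that $\rho(\theta-q)\ge\beta(1+z-\varepsilon)$. Adding
$\rho(1-\theta)=2\beta$ gives
\[
  \rho(1-q)\ge\beta(3+z-\varepsilon).
\]

We substitute this into~\eqref{eq:remain}, divide by $\beta\lambda$, and use
$1/\beta=3+2\sqrt2$:
\begin{align*}
  \frac{S'(b)-\beta c}{\beta\lambda}
  &\ge \varepsilon+1+z+(3+z-\varepsilon)z-(3+2\sqrt2)z\\
  &= z^2+(1-2\sqrt2-\varepsilon)z+1+\varepsilon\\
  &= \varepsilon\,(z-\sqrt2)^2+(1-\varepsilon)\bigl((z-1)^2+\beta z\bigr)\ \ge\ 0 .
  \qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
$\RU$ is $(4-2\sqrt2)$-competitive against the oblivious adversary on 2-uniform
sequences. More precisely, if $T$ is any step after the last release of a packet
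of positive weight, then $\rho\,\E[A_T]\ge V_T\ge\G_{\mathrm{OPT}}$.
\end{theorem}

\begin{proof}
In step $T$ we have $b_T=c_T=0$, so $a_T(U)=g_T=0$. Lemma~\ref{lem:invariant}
gives $\rho\,\E[A_T]-V_T=S_T(0)\ge0$. No schedule gains anything after step $T$,
so $V_T\ge\G_{\mathrm{OPT}}$ by Fact~\ref{fact:bench}.
\end{proof}

\subsection{Larger bandwidth}

For bandwidth $m$ we split the input online into $m$ streams whose benchmarks add
up to the benchmark of the whole input.

\begin{theorem}\label{thm:bandwidth}
For 2-uniform sequences and every bandwidth $m$, there is a randomized algorithm
that is $(4-2\sqrt2)$-competitive against the oblivious adversary. There is also a
deterministic $(1+\frac1m)(4-2\sqrt2)$-competitive algorithm.
\end{theorem}

\begin{proof}
\emph{The randomized algorithm.}
Each stream receives two packets per step. Stream $i$ has its own bandwidth-one
benchmark, with values $V^i_t$ and $g^i_t$. We maintain
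\[
  Q_t=\{g^1_t,\dots,g^m_t\}\qquad\text{and}\qquad V_t=\sum_iV^i_t .
\]

In step $t$, form the three groups of Definition~\ref{def:bench}. Give stream $i$
one new packet from each of the two groups that do not contain $g^i_{t-1}$. This is
possible because a group containing $j$ of the old values contains $m-j$ new
packets, and exactly $m-j$ streams ask it for one. The three numbers of each stream
now come from three different groups. So their maximum lies in the top group and
their median lies in the middle group, and both equalities are preserved.

We run one copy of $\RU$ on each stream. The streams do not depend on any random
choice. Theorem~\ref{thm:main} applies to each of them, so the expected total gain
is at least $\sum_iV^i_T/\rho=V_T/\rho\ge\G_{\mathrm{OPT}}/\rho$.

\emph{The deterministic algorithm.}
Let $k_t$ be the expected number of copies of $\RU$ that lead in step $t$. This
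number can be computed in step $t$ without randomness. In step $t$, \emph{select}
the $\lceil k_t\rceil$ heaviest new packets. Also select the $\lceil m-k_t\rceil$
heaviest packets released in step $t-1$ that were not selected then. At most $m+1$
packets are selected in this way. Transmit the $m$ heaviest of them, or all of them
if there are fewer, and discard the rest. This transmits at least a fraction
$\frac m{m+1}$ of the selected weight.

Consider the packets released in step $t$, dummies included. In expectation the
randomized algorithm transmits $k_t+(m-k_{t+1})$ of them, each with probability at
most $1$. Its expected gain from them is therefore at most the weight of the
$\lceil k_t\rceil+\lceil m-k_{t+1}\rceil$ heaviest ones. These are exactly the ones
that we select. Hence the total selected weight is at least
$\G_{\mathrm{OPT}}/\rho$.
\end{proof}

\section{Lower bounds}

\subsection{The adaptive adversary}

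Bienkowski et al.~\cite{BCJ} gave an algorithm that is $\frac43$-competitive
against the adaptive adversary on all 2-bounded sequences, and hence on 2-uniform
ones. We show that it is optimal for the latter too. As in their lower bounds, the
weights grow geometrically until the algorithm sends a new packet. To handle
algorithms with memory, we choose between two adversaries according to whether a
certain series converges.

\begin{theorem}\label{thm:adaptive}
No randomized algorithm is $R$-competitive against the adaptive adversary on
2-uniform sequences for any $R<\frac43$.
\end{theorem}

\begin{proof}
Fix an algorithm $\ALG$, a scale $K>0$ and an integer $n\ge1$. All weights and
gains below are given in units of $K$.

In step $0$ the adversary releases two packets of weight $1$. In step
$k=1,\dots,n$ it releases one packet of weight $2^k$. We say that $\ALG$
\emph{jumps} in step $k$ if it transmits this packet at once. After a jump nothing
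more is released, and we put $J=k$. If there is no jump in steps $1,\dots,n$, the
adversary releases two packets of weight $2^n$ in step $n+1$ and stops, and we put
$J=n+1$.

The algorithm gains at most $1$ in step $0$, and at most $2^{k-1}$ in each step $k$
with $1\le k<J$. This is at most $2^{J-1}$ in total. From step $J$ on, it gains at
most $2^J$. Indeed, after a jump its other packet expires, and without a jump it
has two steps left in which all weights are at most $2^n$. Hence
\[
  \G_{\mathrm{ALG}}\le3\cdot2^{J-1}.
\]

We consider two online schedules for the adversary.
\begin{itemize}
\item The \emph{eager} schedule transmits a new packet in every step with a
release. If the final pair is released, it transmits the second packet of that pair
in step $n+2$. It gains $4\cdot2^{J-1}-1$ in every outcome.
\item The \emph{patient} schedule transmits one packet in step $0$. After that, it
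transmits in each step a packet released in the previous step. It gains
$2^{J+1}=4\cdot2^{J-1}$ if there is a jump, and $3\cdot2^n$ if there is none.
\end{itemize}
The behavior of $\ALG$ does not depend on which of them is used.

Let $w_k$ be $2^k$ times the probability that $\ALG$ does not jump in steps
$1,\dots,k$. This number is the same for all $n\ge k$. Put
\[
  Z_n=\E\bigl[2^{J-1}\bigr]=1+\sum_{k=1}^n2^{k-1}\Pr[J>k]=1+\frac12\sum_{k=1}^nw_k .
\]
Then $\ALG$ gains at most $3Z_n$ in expectation. The eager schedule gains $4Z_n-1$
in expectation, and the patient one gains $4Z_n-w_n$.

Fix $\eta>0$ with $4-\eta>3R$. If $\sum_kw_k$ diverges, then $Z_n\to\infty$, and the
eager schedule gains at least $(4-\eta)Z_n$ for large $n$. If the series converges,
then $w_n\to0$ while $Z_n\ge1$, and the patient schedule gains at least
$(4-\eta)Z_n$ for large $n$. In both cases, restoring the scale, some adversary
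achieves
\[
  \E[\G_{\mathrm{ADV}}]-R\cdot\E[\G_{\mathrm{ALG}}]\ge(4-\eta-3R)\,K .
\]
Since $K$ is arbitrary, no additive constant covers this difference.
\end{proof}

\subsection{The oblivious adversary}

For $m=1$ the next theorem is due to Chin et al.~\cite{CCFJST}. We check that their
sequence, with every packet repeated $m$ times, works for every bandwidth.

\begin{theorem}\label{thm:oblivious}
For every bandwidth $m$, no randomized algorithm is $R$-competitive against the
oblivious adversary on 2-uniform sequences for any $R<4-2\sqrt2$.
\end{theorem}

\begin{proof}
Let $\gamma=1+\sqrt2$. The input $I_n$ consists of rounds $i=0,\dots,n$. Round $i$
releases $2m$ packets of weight $\gamma^i$ in step $2i$, and $m$ packets of weight
$\gamma^{i+1}$ in step $2i+1$. Put $H_n=(1+\gamma)\sum_{i=0}^n\gamma^{i-n}$.

A schedule can gain $m(\gamma^i+\gamma^{i+1})$ from each round $i<n$, and it can
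transmit all packets of round $n$. So
\[
  \frac{\G_{\mathrm{OPT}}(I_n)}{m\gamma^n}\ge H_n+1 .
\]

Fix an algorithm. Let $m\ell_i$ be the expected number of packets released in step
$2i$ that it transmits in step $2i+1$. The number $\ell_i\in[0,1]$ is the same for
all $I_n$ with $n\ge i$. The algorithm gains at most $m\gamma^i$ in step $2i$. For
$i<n$, its expected gain in step $2i+1$ is at most
$m(\ell_i\gamma^i+(1-\ell_i)\gamma^{i+1})$. Its expected gain after step $2n$ is at
most $m(\ell_n\gamma^n+\gamma^{n+1})$. Therefore
\[
  \frac{\E[\G_{\mathrm{ALG}}(I_n)]}{m\gamma^n}
  \le H_n+\ell_n-(\gamma-1)\sum_{i<n}\ell_i\gamma^{i-n}.
\]

Sum these bounds over $n=0,\dots,N$. The total coefficient of $\ell_i$ is
\[
  1-(\gamma-1)\sum_{k=1}^{N-i}\gamma^{-k}=\gamma^{i-N},
\]
so the terms with the $\ell_i$ add up to $O(1)$. An additive constant contributes
$\sum_n\alpha/(m\gamma^n)=O(1)$ as well. An $R$-competitive algorithm thus satisfies
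\[
  R\sum_{n=0}^NH_n+O(1)\ge\sum_{n=0}^N(H_n+1).
\]
Since $H_n\to\gamma(\gamma+1)/(\gamma-1)=3+2\sqrt2=1/\beta$, letting $N\to\infty$
gives $R\ge1+\beta=4-2\sqrt2$.
\end{proof}

\section{Conclusion and open problems}

Together with the deterministic bound of Chrobak et al.~\cite{CJST}, our results
give all three optimal ratios for 2-uniform sequences at bandwidth one. They are
about $1.377$ for deterministic algorithms, $\frac43$ against the adaptive
adversary, and $4-2\sqrt2$ against the oblivious one.

The main question left open concerns longer delays. For $s$-uniform sequences,
Chin et al.~\cite{CCFJST} proved the lower bound
\[
  1+\frac{s-1}{2s-1+2\sqrt{s^2-s}},
\]
and we have shown that it is tight for $s=2$. Our proof does not cover $s\ge3$. It
relies on the algorithm storing only one packet, so that one number describes the
distribution of its buffer. With several stored packets, their correlations have to
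be controlled too.

It would also be good to know the exact deterministic ratio for each bandwidth
$m\ge2$. By Theorems~\ref{thm:bandwidth} and~\ref{thm:oblivious}, it lies between
$4-2\sqrt2$ and $(1+\frac1m)(4-2\sqrt2)$.

\end{document}
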